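\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\st}{\mathsf t}
\newcommand{\sy}{\mathsf y}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\Arm}{\mathrm{Arm}}

\title{The Gaussian free field has a continuous\\ percolation transition in narrow cones}
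\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the excursion set of the massless Gaussian free field on $\Z^d$, $d\ge3$, above its critical level $h_*$. We show that inside any cone of sufficiently small opening, the probability that the apex is connected to distance $R$ decays at least as a power of $R$. Such a cone has the same critical level as the whole lattice. Its percolation probability therefore vanishes at $h_*$, and we show that it does so in a H\"older fashion. As a further consequence, no infinite path of the critical excursion set in $\Z^d$ has an asymptotic direction. The absence of critical percolation in the whole lattice is not settled here.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

This article is concerned with level-set percolation of the Gaussian free field at its critical level. The free field describes the fluctuations of the occupation times of random interlacements \cite{Szn12a}. This link was later turned into an exact isomorphism \cite{Szn12b} and into a coupling of level sets with the vacant set \cite{Lup16}. Both percolation models have correlations of order $|x|^{2-d}$, and both have a sharp phase transition \cite{DGRS,DGRST}. Whether they percolate at criticality is a basic open question, raised for the vacant set in \cite{Szn10}. We answer it for the free field inside narrow cones, in every dimension $d\ge3$ and with a polynomial rate.

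We first describe the model. Let $P$ be the transition operator of simple random walk on $\Z^d$, $d\ge 3$, and let $(\varphi_x)_{x\in\Z^d}$ be, under $\IP$, the centered Gaussian field with covariance $(I-P)^{-1}$. Set $E^{\ge h}=\{x:\varphi_x\ge h\}$ and
\begin{equation}\label{hstar}
h_*=\inf\{h:\IP[0\text{ lies in an infinite component of }E^{\ge h}]=0\}.
\end{equation}
One has $0<h_*<\infty$, see \cite{BLM,RS,DPR18}. For a unit vector $v\in\R^d$ and $0<\kappa<1$, the cone with axis $v$ and opening $\kappa$ is
\begin{equation}\label{cone}
\cC(v,\kappa)=\{x\in\Z^d:\ |x-sv|\le\kappa s+d\text{ for some }s\ge0\}.
\end{equation}
The additive term only serves to make this set connected. We keep the field of the whole lattice, and confine the paths to the cone:
\begin{equation}
\pi^h_{v,\kappa}(R)=\IP\big[\text{a path in }E^{\ge h}\cap\cC(v,\kappa)\text{ joins $0$ to }\{|x|\ge R\}\big],
\qquad \theta_{v,\kappa}(h)=\lim_{R\to\infty}\pi^h_{v,\kappa}(R).
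\end{equation}

Our main result, Theorem \ref{main}, states that there are $\kappa_0,\varepsilon_0>0$ and $C<\infty$, depending only on $d$, such that for every axis $v$,
\begin{equation}\label{res1}
\pi^{h_*}_{v,\kappa_0}(R)\le CR^{-\varepsilon_0}\qquad\text{for all }R\ge1 .
\end{equation}
In Theorem \ref{cont} we deduce that for $0<\kappa\le\kappa_0$,
\begin{equation}\label{res2}
\theta_{v,\kappa}(h_*)=0,\qquad\text{and}\qquad 0<\theta_{v,\kappa}(h)\le C(h_*-h)^{\varepsilon_0/(d-2)}\quad\text{for }h<h_* .
\end{equation}
Thus in a region occupying a positive fraction of space, the transition takes place at $h_*$ and is continuous. Concerning the whole lattice, we obtain that
\begin{equation}\label{res3}
\text{a.s.\ there is no self-avoiding path $(x_n)_{n\ge0}$ in $E^{\ge h_*}$ along which $x_n/|x_n|$ converges.}
\end{equation}
These results fall short of the full problem. We do not prove the absence of critical percolation in $\Z^d$, in a half-space or in wide cones, and we prove nothing about the vacant set; see Remark \ref{open}.

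For Bernoulli percolation, the absence of critical percolation in half-spaces is due to Barsky, Grimmett and Newman \cite{BGN}; see also \cite{BG} for the contact process. The question for the whole lattice was reduced by Kozma and Nitzan \cite{KN} to a correlation inequality, which was proved in 2026 \cite{Led,OAI}; see \cite{BR,Gou,Jor} for expositions. These arguments use that an exploration leaves the rest of the configuration either unchanged in law or biased in a known direction. Neither is the case for the level sets of the free field. For dependent models, critical results are available in the plane, see for instance \cite{Bal}, and for the free field on the cable system, which is exactly solvable and has critical level zero \cite{Lup16,DPR23}. For the discrete field in dimension three, we know of no earlier proof that critical percolation is absent in a region of positive density.

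Here is the idea of the proof. As in \cite{BGN,BG}, we assume that long connections in the cone are not too rare, and use them to prolong and steer a cluster until it percolates at a level above $h_*$. The difficulty is that a new connection has to start from a tip $x$ of the explored cluster. The explored region shifts the field at distance $r$ from $x$ by an amount of order $r^{-(d-2)/2}$, at every scale $r$. Since the field itself selects $x$, all these shifts may be unfavorable. They cannot be absorbed by sprinkling, because we work at the critical level.

We cancel them by a change of measure. A segment has zero capacity in $\R^d$ when $d\ge3$; in dimension three this is the fact behind the logarithmic scaling of the long rods in \cite{Szn12a}. Lifting the field along a narrow cone therefore has a small cost at each dyadic scale, so that an attempt to reach distance $L$ costs only a small power of $L$. A cluster which advances by $L$ offers far more attempts than this, and a second moment estimate shows that one of them succeeds with high probability.

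Several tools are borrowed. Our finite-range decomposition is an explicit variant of those of Bauerschmidt \cite{Bau} and Schweiger \cite{Sch}. The fronts at which we stop the exploration are built as in Lipschitz percolation \cite{DDGHS}, and the contour argument is the one for oriented percolation \cite{Dur}.

The article is arranged as follows. Section 1 recalls known facts and constructs the decomposition of the field. Section 2 isolates the part of the field that is still unexplored at the apex of a cone, and shows that slow decay of $\pi^{h_*}_{v,\kappa}$ is inherited by this part. Section 3 contains the central estimate, Theorem \ref{ext}. Section 4 proves \eqref{res1}--\eqref{res3}.

The letters $c,C$ denote positive constants whose value may vary between occurrences. They depend only on $d$ and, from Section 2 until the end of the proof of Theorem \ref{main}, on the axis $v$. Any further dependence is displayed.

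\section{Notation and a decomposition of the field}

This section collects the known results that we use, and writes the field in terms of independent variables of finite range.

We set $\nu=(d-2)/2\ge\frac12$. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for closed Euclidean balls and $\|\cdot\|$ for $\ell^2$-norms. Paths are nearest-neighbor paths. For $\psi$ finitely supported, $\cE(\psi)=(\psi,(I-P)\psi)$ is the Dirichlet energy.

The covariance of $\varphi$ is nonnegative, so increasing events are positively correlated \cite{Pit}. The set $\cC(v,\kappa)$ is connected, being a chain of overlapping lattice balls of radius at least $d$. Hence
\begin{equation}\label{pos}
\theta_{v,\kappa}(h)>0\iff \IP[E^{\ge h}\cap\cC(v,\kappa)\text{ has an infinite component}]>0 .
\end{equation}
The following consequence of the main theorem of \cite{DGRS} is needed only for the lower bound in \eqref{res2}. Let $h<h_*$ and $B_R=[-R,R]^d$, and measure diameters in the sup-norm. For large $R$, with probability at least $1-\exp(-R^{c(h)})$,
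\begin{equation}\label{uniq}
\begin{minipage}{0.82\textwidth}
$E^{\ge h}\cap B_R$ has a component of diameter at least $R/5$, and any two of its components of diameter at least $R/10$ are connected in $E^{\ge h}\cap B_{2R}$.
\end{minipage}
\end{equation}

We now decompose the field. We identify convolution operators with their Fourier symbols. Let $\Lambda=(I-P)/2$. Its symbol is $\frac1d\sum_l\sin^2(\xi_l/2)$, which we write as $\sin^2\vartheta$. For $n=2^j$, $j\ge0$, put
\[
F_n=\frac{\sin^2(n\vartheta)}{n^2\sin^2\vartheta},\qquad C_n=\cos^2(n\vartheta),\qquad
G_j=\frac{n^2}{2}\,F_n^{2d}\sum_{i=0}^{2d-2}C_n^i .
\]
The functions $F_n$ and $C_n$ take values in $[0,1]$ and are polynomials in $\Lambda$ of degrees $n-1$ and $n$. From $F_{2n}=F_nC_n$ and $1-C_n=n^2\Lambda F_n$ we get $F_n^{2d-1}-F_{2n}^{2d-1}=2\Lambda G_j$. Since $F_1=1$,
\begin{equation}\label{tele}
2\Lambda\sum_{j=0}^JG_j=1-F_{2^{J+1}}^{2d-1},\qquad\text{and hence}\qquad\sum_{j\ge0}G_j=(I-P)^{-1}.
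\end{equation}
For $n\ge2$ we have $C_n=(2C_{n/2}-1)^2$. Also $C_1=\sum_lD_lD_l^*$, where $D_l=(I+\tau_l)/\sqrt{4d}$ and $\tau_l$ is the unit shift in the $l$th direction. We can therefore write
\[
G_j=\sum_\iota Q_{j,\iota}Q_{j,\iota}^*,\qquad Q_{j,0}=nF_n^d/\sqrt2 ,
\]
with at most $2d^2$ real convolution operators $Q_{j,\iota}$. Each has range less than $2dn$ and a symbol bounded in modulus by $nF_n^d$.

An \emph{index} is a quadruple $\alpha=(j,\iota,p,z)$ with $p\in\{0,1,2\}$ and $z\in\Z^d$. We call $j=j_\alpha$ its layer, $p$ its copy and $z=z_\alpha$ its location. Let $q_\alpha=3^{-1/2}Q_{j,\iota}\delta_z$, and let $\omega=(\omega_\alpha)$ be independent standard Gaussian variables. By \eqref{tele} we may take
\begin{equation}\label{dec}
\varphi=\sum_\alpha\omega_\alpha q_\alpha,\qquad\text{and we set}\qquad\varphi^J=\sum_{j_\alpha\le J}\omega_\alpha q_\alpha .
\end{equation}
When $j=\iota=0$ we call $\alpha$ a \emph{site index}. Then $q_\alpha=6^{-1/2}\delta_z$, and we put $S_\alpha=\{z\}$. For all other indices we put
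\[
S_\alpha=B(z,r_j)\cap\Z^d,\qquad r_j=3d\,2^j .
\]
In both cases $q_\alpha$ vanishes outside $S_\alpha$. For a finitely supported vector $f=(f_\alpha)$ we write $Qf=\sum_\alpha f_\alpha q_\alpha$.

The first lemma produces any prescribed shift of the field from low layers only.

\begin{lemma}\label{rep}
Let $\psi$ be finitely supported, $J\ge0$ and $p\in\{0,1,2\}$. There is a vector $f$ with
\[
Qf=\psi,\qquad\|f\|^2\le6\,\cE(\psi)+12\cdot4^{-J}\|\psi\|^2,
\]
supported on indices of copy $p$ and layer at most $J$, located within distance $r_J$ of the support of $\psi$.
\end{lemma}

\begin{proof}
Let $n=2^J$ and $f_{j,\iota}=Q_{j,\iota}^*(2\Lambda\psi)$ for $j\le J$. By \eqref{tele},
\[
\sum_{j,\iota}Q_{j,\iota}f_{j,\iota}=(1-F_{2n}^{2d-1})\psi,\qquad
\sum_{j,\iota}\|f_{j,\iota}\|^2=\big(2\Lambda\psi,(1-F_{2n}^{2d-1})\psi\big)\le\cE(\psi).
\]
The function $f'=\sqrt2\,n^{-1}F_n^{d-1}C_n^{2d-1}\psi$ satisfies $Q_{J,0}f'=F_{2n}^{2d-1}\psi$ and $\|f'\|^2\le2n^{-2}\|\psi\|^2$. Add $f'$ to $f_{J,0}$, multiply all components by $\sqrt3$ and place them in copy $p$. The claim on the support follows from the degrees of the polynomials.
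\end{proof}

Next we bound the layers. Let $\st$ be a linear form on $\R^d$. For a dyadic cube $D$ of side $2^j$, set
\[
M_D=2^{j\nu}\sup_{s\in\R}\ \sup_{y\in\Z^d}\Big|\sum\omega_\alpha q_\alpha(y)\Big| ,
\]
where the sum is over the non-site indices of layer $j$ with $z_\alpha\in D$ and $\st(z_\alpha)\le s$. Distinct dyadic cubes give independent variables.

\begin{lemma}\label{amp}
One has $\IE[\exp(cM_D^2)]\le2$ for all $D$.
\end{lemma}

\begin{proof}
Let $n=2^j$, and consider first the sum without the restriction $\st(z_\alpha)\le s$. By Fourier inversion, its sup-norm is bounded by a sum of at most $6d^2$ terms of the form
\[
\int_{[-\pi,\pi]^d}nF_n^d(\xi)\Big|\sum_{z\in D}\omega_{(j,\iota,p,z)}e^{i\xi\cdot z}\Big|\,d\xi .
\]
Since $F_n\le\min(1,C(n|\xi|)^{-2})$, we have $\int F_n^d\le Cn^{-d}$. By Minkowski's inequality, each term has $L^k(\IP)$-norm at most $C\sqrt k\,n^{1-d}n^{d/2}=C\sqrt k\,n^{-\nu}$, for all $k\ge1$. This gives a Gaussian tail. Now order the indices according to $\st(z_\alpha)$. By L\'evy's inequality for sums of independent symmetric vectors (\cite{LT}, Proposition 2.3), taking the supremum over $s$ at most doubles the tail probabilities.
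\end{proof}

We end with two one-dimensional facts. For $0<\gamma\le\frac14$ and $a\in\R$, let $p_a$ be the density of $N(a,1-\gamma)$ with respect to $N(0,1)$. The reduction of the variance makes this density bounded. Maximizing a quadratic, and computing a Gaussian integral with $Y\sim N(0,1)$, we find
\begin{align}
\sup p_a&=(1-\gamma)^{-1/2}e^{a^2/(2\gamma)}\le e^{\gamma+a^2/(2\gamma)},\label{bdd}\\
\IE\big[e^{2aY-a^2}/p_0(Y)\big]&=\frac{1-\gamma}{\sqrt{1-2\gamma}}\,e^{a^2/(1-2\gamma)}\le e^{\gamma^2+2a^2}.\label{chi}
\end{align}

\section{The field seen from the apex of a cone}

In this section we split the field in a cone into a fresh part, which an exploration arriving at the apex has not touched, and a remainder. We show that the remainder can be cancelled at small cost when the cone is narrow. The outcome is Proposition \ref{reg}. The axis $v$ is fixed from now on.

The images of $v$ under signed permutations of the coordinates span $\R^d$. Choose a basis $v_1,\dots,v_d$ among them, and let $\bar v$ be its average. We define a time coordinate, which is a linear form $\st$, and a lateral coordinate $\sy$, by
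\[
\st(v_l)=1\ \text{ for all }l,\qquad\sy(x)=x-\st(x)\bar v\in\ker\st .
\]
The vectors $\sy(v_l)$ have length at most $2$, sum to zero and span $\ker\st$. Hence there is $c_0\in(0,1]$ such that
\begin{equation}\label{steer}
\text{for every $\xi\in\ker\st$ there is $l$ with }\ \sy(v_l)\cdot\xi\le-c_0|\xi| .
\end{equation}
Let $e$ be a unit vector of $\Z^d$ with $\st(e)>0$, and let $\lambda=\frac12\min(\st(e),1)$. The convex cone
\[
\cO=\{x\in\R^d:\st(x)\ge\lambda|x|\}
\]
contains $e$ and all $v_l$ in its interior. Fix $a>0$ and $N\in\N$ such that $B(v_l,2a)\subset\cO\cap\{|\st-1|\le\frac1{10}\}$ for all $l$, and $B(Ne,d)\subset\cO$. For $\kappa\le a$ the sets
\[
\Gamma_l=\{0,e,\dots,Ne\}\cup\big(Ne+\cC(v_l,\kappa)\big)
\]
lie in $\cO$, and by \eqref{cone},
\begin{equation}\label{axis}
|y-\st(y)v_l|\le c_1(\kappa\,\st(y)+1)\qquad\text{for }y\in\Gamma_l .
\end{equation}
The opening $\kappa$ will always be smaller than a suitable constant; in particular $c_1\kappa\le a$. Fix a power of two $K$ with
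\begin{equation}\label{K}
K\ge200d(1+\|\st\|)\qquad\text{and}\qquad K\ge2(c_1+6d)/a .
\end{equation}
The set of \emph{fresh} indices and the fresh part of the field are
\begin{equation}
\cN=\big\{\alpha:\ S_\alpha\subset\cO,\text{ and either $\alpha$ is a site index or }\st(z_\alpha)>K2^{j_\alpha}\big\},
\qquad\chi=\sum_{\alpha\in\cN}\omega_\alpha q_\alpha .
\end{equation}
We write $x+\cN$ for the set obtained by translating all locations by $x\in\Z^d$. The remainder seen from $x$ is
\[
\zeta_x=\sum_{j\ge0}\zeta_{x,j},\qquad
\zeta_{x,j}(y)=\sum_{\alpha\notin x+\cN,\ j_\alpha=j}\omega_\alpha q_\alpha(x+y).
\]

\begin{lemma}\label{rem}
There are variables $\beta_j(x)$, depending on $x$ only through the dyadic cube of side $2^j$ which contains it, with the following properties. They are independent over $j$, they satisfy $\IE[\exp(c\beta_j(x)^2)]\le2$, and for all $l$ and $y\in\Gamma_l$,
\begin{equation}\label{zeta}
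|\zeta_{x,j}(y)|\le2^{-j\nu}\beta_j(x)\,1\{\st(y)\le2K2^j\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in\Gamma_l$, and let $\alpha$ be an index of layer $j$ with $y\in S_\alpha$. If $\alpha$ is a site index, it is fresh. If $\st(z_\alpha)>K2^j$, then $\st(y)\ge K2^{j-1}$. In this case \eqref{axis} and \eqref{K} give
\[
S_\alpha\subset B(y,2r_j)\subset B\big(\st(y)v_l,2a\,\st(y)\big)\subset\cO ,
\]
so $\alpha$ is fresh again. Thus $\zeta_{x,j}(y)$ is exactly the sum of $\omega_\alpha q_\alpha(x+y)$ over the non-site indices of layer $j$ with $\st(z_\alpha)\le\st(x)+K2^j$.

This sum vanishes unless $\st(y)\le2K2^j$. In that case $|y|\le2K2^j/\lambda$, and only locations within distance $C2^j$ of $x$ contribute. Let $\beta_j(x)$ be the sum of $M_D$ over the dyadic cubes $D$ of side $2^j$ within distance $C2^j$ of the one containing $x$. The claims follow from Lemma \ref{amp}.
\end{proof}

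Given an integer $m$, we cut $\Gamma_l$ into the finite pieces
\[
\Gamma_l^m=\Gamma_l\cap\{\st<2^{m+1}\},\qquad\Gamma_l^i=\Gamma_l\cap\{2^i\le\st<2^{i+1}\}\quad\text{for }i>m .
\]
By \eqref{zeta} and the Cauchy--Schwarz inequality, for $i>m$ and $y\in\Gamma_l^i$,
\begin{equation}\label{zeta2}
\Big(2^{i\nu}\sum_j|\zeta_{x,j}(y)|\Big)^2\le C\sum_{j\ge i-C}2^{-(j-i)\nu}\beta_j(x)^2 .
\end{equation}
The same bound holds when both sums are restricted to $j\le J$.

The next lemma is the essential use of the narrowness of the cone.

\begin{lemma}\label{lift}
For every $\rho>0$ there are $\kappa>0$, an integer $m$ with $2^m\ge2\|\st\|$, and for each $l$ vectors $f_i=f_{l,i}$, $i\ge m$, with disjoint finite supports in $\cN$, such that:
\begin{itemize}
\item[(i)] $Qf_i\ge0$ for all $i$, $Qf_m\ge1$ on $\Gamma_l^m$, and $Qf_i\ge2^{-i\nu}$ on $\Gamma^i_l$ for $i>m$;
\item[(ii)] $\|f_i\|^2\le\rho$ for $i>m$;
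\item[(iii)] for $\alpha$ in the support of $f_i$, one has $\st\le2.1\cdot2^i$ on $S_\alpha$, and also $\st\ge0.9\cdot2^i$ on $S_\alpha$ if $i>m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $I=\{sv_l:1\le s\le2\}$. For any $\rho'>0$ there is a smooth $\Psi\ge0$ on $\R^d$, equal to $1$ near $I$ and supported within distance $a$ of $I$, with $\int(|\nabla\Psi|^2+\Psi^2)<\rho'$. Indeed, as $d\ge3$, we can multiply a fixed cut-off function by a logarithmic cut-off in two directions orthogonal to $v_l$. Put $\psi_i(y)=2^{-i\nu}\Psi(2^{-i}y)$. By convergence of Riemann sums, $\cE(\psi_i)+4^{-i}\|\psi_i\|^2\le\rho'$ for large $i$.

Choose an integer constant $c_2$ such that $2r_{i-c_2}\le a2^i$ and $K2^{i-c_2}\le2^{i-1}$. Apply Lemma \ref{rep} to $\psi_i$ with $J=i-c_2$, using the copy $0$ or $1$ according to the parity of $i$. This gives $f_i$ with $\|f_i\|^2\le C\rho'$, which is at most $\rho$ for a suitable $\rho'$. The sets $S_\alpha$ involved lie within distance $2a2^i$ of $2^iI$. They are thus contained in $\cO\cap\{0.9\cdot2^i\le\st\le2.1\cdot2^i\}$, and the indices are fresh. The supports are disjoint, by parity and by these bounds on $\st$.

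By \eqref{axis}, $\Psi=1$ on $2^{-i}\Gamma_l^i$ for all $i>m$ when $\kappa$ is small and $m$ is large. Finally, let $f_m$ be equal to $\sqrt6$ on the site indices of copy $2$ located in $\Gamma_l^m$, and to zero elsewhere.
\end{proof}

From now on $\rho\le\frac1{16}$ is a small parameter, $\kappa$, $m$ and the $f_{l,i}$ come from Lemma \ref{lift}, and
\begin{equation}\label{eps}
\gamma=\sqrt\rho,\qquad\varepsilon=\rho\big/\big(1+\max_l\|f_{l,m}\|^2\big).
\end{equation}
For a given $l$, the variables $Y_i=(f_i,\omega)/\|f_i\|$ are independent and standard Gaussian. For $k\ge m$ we define
\begin{equation}\label{arm}
\begin{aligned}
\Arm_l(k)&=\big\{\omega:\text{ a path in }\Gamma_l\cap\{\chi\ge h_*\}\text{ joins $0$ to }\{\st\ge2^k\}\big\},\\
\widehat\pi_l(k)&=\IE\Big[1_{\Arm_l(k)}\prod_{i=m}^kp_0(Y_i)\Big].
\end{aligned}
\end{equation}
The path can be stopped on entering $\{\st\ge2^k\}$, so the event involves $\chi$ only on $\Gamma_l\cap\{\st<1.5\cdot2^k\}$. By (iii) above,
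\begin{equation}\label{nodep}
\Arm_l(k)\text{ does not depend on the coordinates in the support of $f_i$ when $i>k$.}
\end{equation}
In particular $\widehat\pi_l(k)$ is nonincreasing in $k$. It is positive, thanks to the site indices. We call an integer $k_*>m$ \emph{regular} if
\begin{equation}\label{regular}
\widehat\pi_l(k)\le2^{\gamma(k_*-k)}\,\widehat\pi_l(k_*)\qquad\text{for all $l$ and all }m\le k\le k_* .
\end{equation}

\begin{proposition}\label{reg}
Let $\rho$ be smaller than a suitable constant. If $\pi^{h_*}_{v,\kappa}(R)\ge R^{-\varepsilon}$ for an unbounded set of $R$, then there are infinitely many regular integers.
\end{proposition}

\begin{proof}
Take such an $R$, large, and let $k$ be the largest integer with $2^k\le\lambda(R-N)$. Fix $l$, and let $\mathcal A$ be the event that a path in $\Gamma_l\cap E^{\ge h_*}$ joins $0$ to $\{\st\ge2^k\}$. By the symmetries of $\varphi$ and positive correlation, $\IP[\mathcal A]\ge c2^{-\varepsilon k}$.

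Let $b_m=\max_{\Gamma_l^m}|\zeta_0|$, and $b_i=2^{i\nu}\max_{\Gamma_l^i}|\zeta_0|$ for $i>m$. Lemma \ref{rem}, \eqref{zeta2} and Jensen's inequality give
\[
\IE[\exp(cb_m^2)]\le C,\qquad\IE\Big[\exp\Big(c\sum_{m<i\le k}b_i^2\Big)\Big]\le C2^k .
\]
Hence, for a suitable $C$, the event $G=\{b_m^2\le C\varepsilon k,\ \sum_{m<i\le k}b_i^2\le Ck\}$ satisfies $\IP[G^c]\le C2^{-2\varepsilon k}$. For large $k$ it follows that $\IP[\mathcal A\cap G]\ge c2^{-\varepsilon k}$.

Let $f=\sum_{i=m}^kb_if_i$. On $G$ we have $\|f\|^2\le C\rho k$, by \eqref{eps}. On the pieces $\Gamma_l^i$ with $i\le k$ we have $\varphi=\chi+\zeta_0\le\chi+Qf$. Thus $\mathcal A$ implies $\omega+f\in\Arm_l(k)$.

We condition on the coordinates outside $\cN$, which determine $f$ and $G$, and put $a_i=b_i\|f_i\|$. By the Cameron--Martin formula, the conditional probability that $\omega+f\in\Arm_l(k)$ equals the left-hand side below, with the $a_i$ held fixed. The Cauchy--Schwarz inequality and \eqref{chi} give
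\[
\IE\Big[1_{\Arm_l(k)}\prod_{i=m}^ke^{a_iY_i-a_i^2/2}\Big]\le\widehat\pi_l(k)^{1/2}\exp\big(\tfrac12\gamma^2(k+1)+\|f\|^2\big).
\]
As $\gamma^2=\rho\ge\varepsilon$, we conclude that $\widehat\pi_l(k)\ge c2^{-C\rho k}$ for all $l$.

If $\rho$ is so small that $dC\rho<\gamma$, the sequence $u(k)=2^{\gamma k}\prod_l\widehat\pi_l(k)$ is therefore unbounded. So there are infinitely many $k_*$ with $u(k)\le u(k_*)$ for all $m\le k\le k_*$. Every ratio $\widehat\pi_l(k)/\widehat\pi_l(k_*)$ is at least $1$, hence at most the product of these ratios over $l$. This proves \eqref{regular}.
\end{proof}

\section{Prolonging a connection}

We now show that at a regular scale, a path which has crossed one slab can be continued across the next one with high conditional probability, whatever the past. This holds at a level slightly above $h_*$, for the field deprived of its highest layers.

Let $k_*$ be a large regular integer and $A\ge1$. Set
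\begin{equation}\label{scales}
L=2^{k_*-1},\qquad2^J=8L/K,\qquad h_1=h_*+AL^{-\nu},\qquad R_0=64/c_0,\qquad\sigma=c_0/8 .
\end{equation}
The choice \eqref{K} has two consequences:
\begin{align}
&\text{if $j_\alpha\le J$, then $\st$ and $\sy$ vary by at most $L/4$ on $S_\alpha$;}\label{range}\\
&\text{if $\alpha\in\cN$ and $S_\alpha$ meets $\{\st\le2.1\cdot2^{k_*}\}$, then $j_\alpha\le J$.}\label{lowlayers}
\end{align}
Only indices of layer at most $J$ occur in this section.

A \emph{node} is a pair $w=(n,\xi)$ with $n\in\N=\{0,1,\dots\}$ and $\xi\in\ker\st$. Its two \emph{successors} are $(n+1,\xi\pm\sigma\mathsf e)$, where $\mathsf e$ is a fixed unit vector of $\ker\st$. We introduce the subsets of $\Z^d$
\[
H_n=\{\st\le nL\},\qquad T_w=\{nL<\st\le(n+3)L,\ |\sy-\xi L|\le2R_0L\}.
\]
We say that a path \emph{fits} $w$ if
\begin{itemize}
\item it starts at $0$, stays in $H_n\cup T_w$ and ends in $\{\st\ge(n+1)L\}$, and
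\item all its points with $\st\ge(n+\frac12)L$ satisfy $|\sy-\xi L|\le R_0L$.
\end{itemize}
Fix a finite path $\Pi_0$ which fits $(0,0)$, for instance one that follows the direction $\bar v$. Let $\cD\subset\Z^d$ be a deterministic set. A site $x$ is called \emph{open} if $x\in\Pi_0$, or if $x\in\cD$ and $\varphi^J_x\ge h_1$. We consider the events
\[
\begin{aligned}
A_w&=\{\text{some open path fits }w\},\\
B_w&=\{\text{some open path contained in $H_n\cup T_w$ fits both successors of }w\}.
\end{aligned}
\]
Let $\cH_n$ be the $\sigma$-algebra generated by the $\omega_\alpha$ with $j_\alpha\le J$ and $S_\alpha\cap H_n\ne\emptyset$.

\begin{theorem}\label{ext}
For all $\delta\in(0,1)$ and $A\ge1$ there is $\rho_0>0$ with the following property. If $\rho\le\rho_0$, and $k_*\ge C(\delta,A,\rho)$ is regular, then for every $\cD$ and every node $w=(n,\xi)$ with $T_w\subset\cD$,
\begin{equation}
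\IP[A_w\setminus B_w\mid\cH_n]\le\delta\quad\text{a.s.}
\end{equation}
\end{theorem}

The proof requires two lemmas. We fix $w$ and write $\bP$, $\bE$ for conditional probability and expectation given $\cH_n$. The notation $o(1)$ refers to $k_*\to\infty$ with $\delta,A,\rho$ fixed, and is uniform in $w$, in $\cD$ and in the conditioning.

New paths will be started from points of the window
\[
\cW=\{x\in\Z^d:\ (n+\tfrac12)L<\st(x)\le(n+1)L,\ |\sy(x)-\xi L|\le R_0L\}.
\]
For $x\in\cW$, let $l=l(x)$ be given by \eqref{steer} for the vector $\sy(x)-\xi L$. The cone $x+\Gamma_l$ then heads toward the middle of $T_w$. With $\zeta^J_x=\sum_{j\le J}\zeta_{x,j}$, the amounts by which the field has to be lifted along this cone are
\[
b_m(x)=\max_{\Gamma_l^m}|\zeta_x^J|+AL^{-\nu},\qquad
b_i(x)=2^{i\nu}\Big(\max_{\Gamma_l^i}|\zeta_x^J|+AL^{-\nu}\Big)\quad\text{for }m<i\le k_* .
\]
They do not depend on the coordinates in $x+\cN$. The first lemma controls them for all $x$ at once, apart from the effect of finitely many low layers near the apex.

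\begin{lemma}\label{allx}
There are $C_1=C_1(\delta,A)$ and $j_0=j_0(\delta,\rho)$ such that, with $\bP$-probability at least $1-\delta/10$, all $x\in\cW$ satisfy
\begin{align}
\sum_{k<i\le k_*}b_i(x)^2&\le C_1(k_*-k)\qquad\text{for }m\le k\le k_*,\label{good1}\\
\|f_m\|\,\max_{\Gamma^m_l}\sum_{j_0<j\le J}|\zeta_{x,j}|&\le\tfrac12\sqrt{\rho k_*}.\label{good2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{range}, the event in question is independent of $\cH_n$. We may thus estimate it under $\IP$. For $0\le i\le J$, the sum $\sum_{j=i}^J\beta_j(x)^2$ depends on $x$ only through its dyadic cube of side $2^i$, and at most $C2^{d(J-i)}$ such cubes meet $\cW$. By Lemma \ref{rem},
\[
\IP\Big[\sum_{j=i}^J\beta_j(x)^2>u(J-i+1)\text{ for some $i\le J$ and }x\in\cW\Big]\le\sum_{r\ge1}C2^{(d+1)r}e^{-cur}.
\]
This is at most $\delta/10$ for some $u=u(\delta)$. Outside this event, \eqref{good1} follows by summing \eqref{zeta2} over $i$, since $J\le k_*$ and $2^i\le2L$. Moreover, by \eqref{zeta} and the Cauchy--Schwarz inequality, the maximum in \eqref{good2} is at most $C2^{-j_0\nu}\sqrt{uk_*}$. It remains to take $j_0$ large.
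\end{proof}

The layers up to $j_0$ cannot be handled by a union bound, because $\|f_m\|$ is not small. We will instead stop the exploration along fronts that avoid their large values.

Given $b>0$, call a non-site index $\alpha$ \emph{rough} if $j_\alpha\le j_0$, $S_\alpha\subset T_w$ and $|\omega_\alpha|>b$. Set
\[
t_s=(n+\tfrac12)L+s\sqrt L\qquad\text{for }1\le s\le N_0=\lfloor\sqrt L/4\rfloor .
\]
We define $U_s\subset\Z^d$ as follows. Start from $\{\st\le t_s\}$. Whenever $\alpha$ is rough and $S_\alpha$ meets the current set, add $(S_\alpha-\cO)\cap\Z^d$ to it. This ends after finitely many additions, and the result $U_s$ does not depend on their order. The sets $U_s$ increase with $s$. Since $\cO+\cO=\cO$,
\begin{align}
&x\notin U_s\ \text{ implies }\ (x+\cO)\cap U_s=\emptyset,\label{front1}\\
&\text{if $S_\alpha$ meets both $U_s$ and its complement, then $\alpha$ is not rough.}\label{front2}
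\end{align}
Call $\alpha$ \emph{revealed at stage $s$} if $S_\alpha$ meets $U_s$. Let $\cF_s$ be generated by $U_s$ and the revealed coordinates. These $\sigma$-algebras increase with $s$ and contain $\cH_n$. The construction of $U_s$ inspects only revealed coordinates, so
\begin{equation}\label{markov}
\text{given $\cF_s$, the unrevealed coordinates are independent and standard Gaussian.}
\end{equation}

\begin{lemma}\label{flat}
For $b=b(j_0)$ large, the event $\mathcal U=\{U_s\subset\{\st\le t_s+\sqrt L/4\}\text{ for all }s\le N_0\}$ satisfies $\bP[\mathcal U]=1-o(1)$.
\end{lemma}

\begin{proof}
The set of rough indices is independent of $\cH_n$. Every index used in the construction of $U_s$ ends a chain $\alpha_1,\dots,\alpha_r$ of distinct rough indices, in which $S_{\alpha_1}$ meets $\{\st\le t_s\}$ and $S_{\alpha_{p+1}}$ meets $S_{\alpha_p}-\cO$. Each step $\Delta=z_{\alpha_{p+1}}-z_{\alpha_p}$ satisfies $\st(\Delta)\le C(j_0)-\lambda|\Delta|$. Hence the sum of $e^{\st(\Delta)}$ over all possible $\alpha_{p+1}$ is at most $C(j_0)$. With $q=\IP[|\omega_\alpha|>b]$, we obtain
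\[
\IE\Big[\sum_{\text{chains}}e^{\st(z_{\alpha_r})-t_s}\Big]\le C(j_0)L^d\sum_{r\ge1}\big(C(j_0)q\big)^r\le C(j_0)L^d
\]
for $b$ large. Markov's inequality gives $\bP[\mathcal U^c]\le C(j_0)L^{d+1}e^{-\sqrt L/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We attach a weight to each front. A positive weight will produce the required path, and a second moment estimate will show that the weights rarely all vanish.

\emph{Tips.} A \emph{tip at stage $s$} is a site $x\in\cW\setminus U_s$ with $\st(x)\le t_s+\sqrt L/2$ which is adjacent to the endpoint of an open path from $0$ in $U_s\cap(H_n\cup T_w)$. Let $E_s$ be the event that there is a tip. On $E_s$, let $X_s$ be the first tip in some fixed order. Both are $\cF_s$-measurable. On $\mathcal U$, a path which fits $w$ has to leave $U_s$. If this path is open, its first site outside $U_s$ is a tip. Thus, for large $L$,
\begin{equation}\label{alltips}
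A_w\cap\mathcal U\subset\bigcap_{s\le N_0}E_s .
\end{equation}
By \eqref{front1}, no index of $X_s+\cN$ is revealed at stage $s$.

For $x\in\cW$, let $G_x$ be the event that \eqref{good1} holds and $\|f_m\|^2b_m(x)^2\le\rho k_*$. It does not depend on the coordinates in $x+\cN$. We claim that for large $k_*$,
\begin{equation}\label{Gs}
\bP[E_s\cap G_{X_s}^c]\le\delta/5\qquad\text{for all }s\le N_0 .
\end{equation}
In view of Lemma \ref{allx}, we only have to bound the terms $\zeta_{X_s,j}$ with $j\le j_0$ on $\Gamma_l^m$. They involve at most $C(\rho,j_0)$ indices, none of which is a site index. For each of them, $S_\alpha$ is contained in $T_w$ when $L$ is large. It also contains a point of $X_s+\Gamma_l$, which lies outside $U_s$. If such an index is revealed, then $|\omega_\alpha|\le b$ by \eqref{front2}. If not, $\omega_\alpha$ is standard Gaussian given $\cF_s$. So the sum of these terms and of $AL^{-\nu}$ exceeds $\sqrt{\rho k_*}/(2\|f_m\|)$ with conditional probability $o(1)$. This proves \eqref{Gs}.

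\emph{Weights.} On $E_s$, write $x=X_s$, $l=l(x)$ and $b_i=b_i(x)$. Let $\omega^x$ be the family of coordinates in $x+\cN$, translated back to $\cN$, and let $f=\sum_{i=m}^{k_*}b_if_i$. For $m\le k\le k_*$ we set
\begin{equation}\label{weights}
W_s(k)=\frac{1\{\omega^x-f\in\Arm_l(k)\}}{\widehat\pi_l(k)}\prod_{i=m}^kp_{\,b_i\|f_i\|}\big(Y_i(\omega^x)\big),
\qquad W_s=W_s(k_*)\,1_{G_x}.
\end{equation}
By \eqref{lowlayers}, these involve only layers up to $J$. Outside $E_s$ we set $W_s(k)=W_s=1$.

On $E_s$, condition on $\cF_s$ and on all coordinates outside $x+\cN$. This fixes the $b_i$ and $G_x$, while $\omega^x$ is standard Gaussian by \eqref{markov}. After weighting by the product in \eqref{weights}, the variables $Y_i(\omega^x-f)$, $i\le k$, have law $N(0,1-\gamma)$, and the orthogonal components of $\omega^x$ keep their law. By \eqref{arm} and \eqref{nodep}, $W_s(k)$ has conditional mean $1$. Together with \eqref{Gs} this gives
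\begin{equation}\label{first}
\IE[W_s(k)\mid\cF_s]=1,\qquad\IE[W_s\mid\cF_s]\le1,\qquad\bE[W_s]\ge1-\delta/5 .
\end{equation}

Next we bound the factors with $i>k$. On $G_x$, by \eqref{bdd}, Lemma \ref{lift}(ii) and \eqref{good1}, their product is at most $\exp\{(\gamma+C_1\rho/(2\gamma))(k_*-k)\}$. Recall that $\rho/\gamma=\gamma$. Using also \eqref{regular}, we find
\begin{equation}\label{trunc}
W_s\le2^{\eta(k_*-k)}\,W_s(k)\quad\text{for }m\le k\le k_*,\qquad\text{where }\eta=(3+C_1)\gamma .
\end{equation}
This trivially holds outside $E_s$ as well. On $G_x$ we also have $W_s(m)\le\widehat\pi_l(m)^{-1}e^{\gamma+\gamma k_*/2}$. We take $\rho_0$ so small that $\eta\le\frac18$. Then
\begin{equation}\label{sup}
W_s\le C(\rho)L^{2\eta}\le C(\rho)L^{1/4}.
\end{equation}

\emph{Second moment.} Let $s<s'$, and let $k$ be the largest integer with $2^{k+3}\le(s'-s)\sqrt L$. For large $L$ it lies between $m$ and $k_*$. By \eqref{nodep}, $W_s(k)$ involves only those $b_i$ and $f_i$ with $i\le k$. It is therefore determined by $\cF_s$ and by coordinates $\omega_\alpha$ for which $S_\alpha$ meets $\{\st\le\st(X_s)+2^{k+2}\}$. This half-space is contained in $\{\st\le t_{s'}\}$. Hence $W_s(k)$ is $\cF_{s'}$-measurable. By \eqref{trunc} and \eqref{first},
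\[
\bE[W_sW_{s'}]\le2^{\eta(k_*-k)}\,\bE\big[W_s(k)\,\IE[W_{s'}\mid\cF_{s'}]\big]\le\Big(\frac{CN_0}{s'-s}\Big)^\eta\le1+C\eta\Big(\frac{N_0}{s'-s}\Big)^{1/2}.
\]
The last step uses $u^\eta\le1+2\eta\sqrt u$ for $u\ge1$. Let $Z=N_0^{-1}\sum_sW_s$. By \eqref{sup} and \eqref{first}, the diagonal terms contribute $o(1)$ to $\bE[Z^2]$. Thus $\bE[Z^2]\le1+C\eta+o(1)$, and
\begin{equation}\label{Z}
\bP[Z=0]\le\bE[(Z-1)^2]\le C\eta+2\delta/5+o(1).
\end{equation}
We decrease $\rho_0$ so that $C\eta\le\delta/5$. This is possible because $C_1$ does not depend on $\rho$.

\emph{The new path.} By \eqref{Z} and Lemma \ref{flat}, it remains to show that $A_w\cap\mathcal U\cap\{Z>0\}\subset B_w$. On this event, by \eqref{alltips}, there is $s$ such that $E_s$ occurs and $\omega^x-f\in\Arm_l(k_*)$, with $x=X_s$. So there is a path in $\Gamma_l$ from $0$ to $\{\st\ge2L\}$ whose points $y$ satisfy, in view of \eqref{lowlayers},
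\[
\varphi^J_{x+y}\ge h_*+Qf(y)+\zeta_x^J(y)\ge h_*+AL^{-\nu}=h_1 .
\]
The second inequality comes from Lemma \ref{lift}(i) and the definition of the $b_i$. Translate this path by $x$, stop it on entering $\{\st\ge(n+2)L\}$, and append it to the open path which leads to the tip. The initial part of the resulting path lies in $H_n\cup T_w$, and also in $U_s\subset H_{n+1}$.

Let $x+y$ be a point of the appended part. Put $\xi'=\sy(x)/L-\xi$ and $u=\st(y)/L$, so that $|\xi'|\le R_0$ and $0\le u\le2$. By \eqref{axis}, as $\kappa$ is below a suitable constant and $L$ is large,
\[
\big|\sy(x+y)/L-\xi-(\xi'+u\,\sy(v_l))\big|\le\sigma .
\]
In particular $|\sy(x+y)-\xi L|\le(R_0+5)L$. Hence $x+y$ belongs to $T_w\subset\cD$, so it is open. It also belongs to $H_{n+1}\cup T_{w'}$ for both successors $w'$.

If moreover $\st(x+y)\ge(n+\frac32)L$, then $u\ge\frac12$, and we claim that $|\xi'+u\,\sy(v_l)|\le R_0-c_0/4$. This is clear if $|\xi'|\le R_0/2$. Otherwise the choice of $l$ gives
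\[
|\xi'+u\,\sy(v_l)|^2\le|\xi'|^2-c_0|\xi'|+16\le(|\xi'|-c_0/4)^2 .
\]
Since $2\sigma=c_0/4$, we get $|\sy(x+y)-(\xi\pm\sigma\mathsf e)L|\le R_0L$. The path therefore fits both successors of $w$.
\end{proof}

\section{Decay at the critical level}

In this section we restore the layers above $J$, iterate Theorem \ref{ext}, and prove \eqref{res1}--\eqref{res3}.

\begin{theorem}\label{main}
For every $d\ge3$ there are $\kappa_0,\varepsilon_0>0$ and $C<\infty$ such that $\pi^{h_*}_{v,\kappa_0}(R)\le CR^{-\varepsilon_0}$ for all unit vectors $v$ and all $R\ge1$.
\end{theorem}

We keep the axis $v$ and the notation \eqref{scales}. We identify $(n_1,n_2)\in\N^2$ with the node $(n_1+n_2,(n_1-n_2)\sigma\mathsf e)$, and consider only these nodes. The successors of a node are then its right and upper neighbors. A \emph{contour} is a self-avoiding circuit in the dual of $\Z^2$ which passes through $(-\frac12,-\frac12)$. A node \emph{borders} a contour if it is an endpoint of an edge crossed by it. There are at most $4^\ell$ contours of length $\ell$, and each is bordered by at most $2\ell$ nodes.

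We now take for $\cD$ the random set
\begin{equation}\label{D}
\cD=\{x:\ \varphi_x-\varphi^J_x\ge-\tfrac12AL^{-\nu}\},
\end{equation}
which is independent of the layers up to $J$. A node $w$ is \emph{spoiled} if $T_w\not\subset\cD$.

\begin{lemma}\label{spoil}
There is a constant $A\ge1$ such that for all large $L$, with probability at least $\frac34$, every contour of any length $\ell$ is bordered by at most $\ell/8$ spoiled nodes.
\end{lemma}

\begin{proof}
For $i\ge1$, we refer to the dyadic cubes of side $2^{J+i}$ as $i$-cubes. An $i$-cube $D$ is \emph{large} if $M_D>A'2^{i/4}$, and it \emph{affects} $w$ if it lies within distance $r_{J+i}$ of $T_w$. The cubes are large independently, with probability at most $q_i=2\exp(-cA'^22^{i/2})$. If no large cube affects $w$, then on $T_w$
\[
|\varphi-\varphi^J|\le CA'\sum_{i\ge1}2^{i/4}2^{-(J+i)\nu}\le CA'L^{-\nu},
\]
because $\nu\ge\frac12$. Choosing $A=2CA'$, such a node is not spoiled. An $i$-cube affects at most $C4^i$ nodes.

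Let $s_i=s8^i$, with an integer $s$ to be chosen. Given a contour of length $\ell$, record every $s_i$th vertex, starting from $(-\frac12,-\frac12)$, and round its coordinates down to multiples of $s_i$. This gives a sequence of $r=\lceil\ell/s_i\rceil$ points, and there are at most $9^r$ such sequences. All nodes bordering the contour are within distance $Cs_i$ of the sequence. These nodes are affected by at most $N_ir$ of the $i$-cubes, where $N_i=Cs_i^d$. Hence the probability that, for some $i$ and some contour, at least $\lceil\ell/s_i\rceil$ large $i$-cubes affect its bordering nodes, is at most
\[
\sum_{i\ge1}\sum_{r\ge1}9^r\binom{N_ir}{r}q_i^r\le\sum_{i\ge1}\sum_{r\ge1}(27N_iq_i)^r .
\]
Outside this event, a contour of length $\ell$ is bordered by at most $\sum_iC4^i\ell/s_i\le C\ell/s$ spoiled nodes. We choose $s$ so that this is at most $\ell/8$, and then $A'$ so that the double sum is at most $\frac14$.
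\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be as in Lemma \ref{spoil}, and let $\delta$ be a small constant, chosen below. Fix $\rho$ small enough for Proposition \ref{reg} and Theorem \ref{ext}. This determines $\kappa$ and $\varepsilon$. We claim that
\begin{equation}\label{fixedv}
\pi^{h_*}_{v,\kappa}(R)<R^{-\varepsilon}\qquad\text{for all large }R .
\end{equation}
Suppose not. By Proposition \ref{reg} we can choose a regular $k_*$ large enough for Theorem \ref{ext}. We condition on the layers above $J$, which fixes $\cD$. We say that $w$ \emph{fails} if $A_w\setminus B_w$ occurs.

Consider a set of $p$ unspoiled nodes. It contains a subset of at least $cp$ nodes $(n,\xi)$ whose values of $n$ agree modulo $4$, and in which two nodes with the same $n$ have values of $\xi$ at distance at least $5R_0$. The failure of $w=(n,\xi)$ depends only on the $\omega_\alpha$ with $j_\alpha\le J$ for which $S_\alpha$ meets $H_n\cup T_w$. It is thus $\cH_{n+4}$-measurable. By \eqref{range}, the failures of the selected nodes with the same $n$ are independent given $\cH_n$. Conditioning successively and applying Theorem \ref{ext}, we see that all $p$ nodes fail with probability at most $\delta^{cp}$.

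Consequently, the probability that some contour, of length $\ell$ say, is bordered by at least $\ell/8$ unspoiled failing nodes is at most $\sum_{\ell\ge4}4^\ell2^{2\ell}\delta^{c\ell/8}$. We choose $\delta$ so that this is at most $\frac14$. Together with Lemma \ref{spoil}, we find that with probability at least $\frac12$,
\begin{equation}\label{nocontour}
\text{every contour of any length $\ell$ is bordered by fewer than $\ell/4$ failing nodes.}
\end{equation}

Let $\mathcal R$ be the smallest set of nodes which contains the origin and both successors of each of its non-failing nodes. The event $A_{(0,0)}$ is certain, thanks to $\Pi_0$. By induction, $A_w$ occurs for every $w\in\mathcal R$.

Suppose that $\mathcal R$ is finite. Its outer boundary is a contour, of length $\ell$ say. Half of the edges of this contour separate a node of $\mathcal R$ from a successor outside $\mathcal R$. Such a node fails, and it accounts for at most two of these edges. This contradicts \eqref{nocontour}.

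So with probability at least $\frac12$, the set $\mathcal R$ is infinite, and so is the open cluster of $0$. By \eqref{D}, the open sites outside the finite set $\Pi_0$ satisfy $\varphi\ge h_*+\frac12AL^{-\nu}$. An excursion set above a level strictly larger than $h_*$ thus has an infinite component with positive probability. By translation invariance this contradicts \eqref{hstar}, and \eqref{fixedv} follows.

It remains to make the constants uniform in the axis. Write $\kappa(v)$ and $\varepsilon(v)$ for those found above. The unit sphere is covered by finitely many balls $B(v,\kappa(v)/2)$. Let $\kappa_0$ be the smallest of their radii, and $\varepsilon_0$ the smallest of the corresponding exponents. Every cone of opening $\kappa_0$ is contained in one of the finitely many cones $\cC(v,\kappa(v))$, and the theorem follows.
\end{proof}

We can now describe the transition in a cone. Constants depend only on $d$ again.

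\begin{theorem}\label{cont}
Let $d\ge3$. For every unit vector $v$ and every $0<\kappa\le\kappa_0$, one has $\theta_{v,\kappa}(h)=0$ for $h\ge h_*$, and
\begin{equation}\label{holder}
0<\theta_{v,\kappa}(h)\le C(h_*-h)^{\varepsilon_0/(d-2)}\qquad\text{for }h<h_* .
\end{equation}
Moreover, almost surely, every infinite self-avoiding path $(x_n)$ in $E^{\ge h_*}$ satisfies
\begin{equation}\label{dir}
\limsup_n\Big|\frac{x_n}{|x_n|}-v\Big|\ge\kappa_0\qquad\text{for all unit vectors }v .
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{main} and monotonicity.

For the upper bound in \eqref{holder} we may assume $h_*-h\le1$. Let $R=(h_*-h)^{-2/(d-2)}$ and $\psi(x)=(h_*-h)\min\{1,(3-|x|/R)_+\}$. Lemma \ref{rep}, applied with $R\le2^J<2R$, gives $f$ with $Qf=\psi$ and $\|f\|^2\le C(h_*-h)^2R^{d-2}=C$. Adding $\psi$ to $\varphi$ turns the connection to distance $R$ at level $h$ into the same connection at level $h_*$. By the Cameron--Martin formula and the Cauchy--Schwarz inequality,
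\[
\theta_{v,\kappa}(h)\le\pi^h_{v,\kappa}(R)\le e^{\|f\|^2/2}\,\pi^{h_*}_{v,\kappa}(R)^{1/2}\le CR^{-\varepsilon_0/2}.
\]

For the lower bound, let $y_n$ be a lattice point closest to $nv$ and $R_n=\lfloor\sqrt n\rfloor$. By the Borel--Cantelli lemma, almost surely \eqref{uniq} holds around $y_n$ with both radii $R_n$ and $2R_n$, for all large $n$. The components of diameter at least $R_n/5$ found in $y_n+B_{R_n}$ and in $y_{n+1}+B_{R_{n+1}}$ both lie in $y_n+B_{2R_n}$. They are therefore connected in $y_n+B_{4R_n}$. For large $n$ the lattice points of this box belong to $\cC(v,\kappa)$. We obtain an infinite component in the cone and conclude by \eqref{pos}.

Finally, by \eqref{pos}, almost surely none of the sets $E^{\ge h_*}\cap\cC(v',\kappa_0)$ has an infinite component when $v'$ runs over a countable dense set of unit vectors. A path violating \eqref{dir} would eventually stay in one of these cones.
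\end{proof}

\begin{remark}\label{open}
(1) In a wide cone the vectors $f_i$ of Lemma \ref{lift} have norms of order one. We then lose control of the exponent of $\widehat\pi_l$ in Proposition \ref{reg} and of the exponent $\eta$ in \eqref{trunc}. This is why the argument does not reach orthants or half-spaces. For the whole lattice one must in addition allow connections to re-enter the explored region, which is what the inequality of \cite{KN} achieves for independent percolation. By \eqref{dir}, a critical infinite cluster in $\Z^d$ could only exist if all its infinite self-avoiding paths keep changing direction by a fixed angle.

(2) It is natural to ask whether \eqref{res1} holds for the vacant set of random interlacements at its critical level. A narrow cone is met by a small proportion of the trajectories at each scale, so thinning them should play the role of Lemma \ref{lift}. We do not have a substitute for the decomposition \eqref{dec} in that setting.
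\end{remark}

\begin{thebibliography}{99}
\bibitem{Bal} R. Baldasso. No infinite clusters at criticality for two-dimensional dependent percolation under abstract hypotheses. arXiv:2607.13308, 2026.
\bibitem{BGN} D. J. Barsky, G. R. Grimmett and C. M. Newman. Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. \emph{Probab. Theory Related Fields} 90 (1991).
\bibitem{Bau} R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BG} C. Bezuidenhout and G. Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990).
\bibitem{BR} A. Blanc-Renaudie. Notes on Kozma and Nitzan's proof of $\theta(p_c)=0$. arXiv:2610.10502, 2026.
\bibitem{BLM} J. Bricmont, J. L. Lebowitz and C. Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48 (1987).
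\bibitem{DDGHS} N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow. Lipschitz percolation. \emph{Electron. Commun. Probab.} 15 (2010).
\bibitem{DPR18} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. The sign clusters of the massless Gaussian free field percolate on $\Z^d$, $d\ge3$ (and more). \emph{Comm. Math. Phys.} 362 (2018).
\bibitem{DPR23} A. Drewitz, A. Pr\'evost and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. \emph{Invent. Math.} 232 (2023).
\bibitem{DGRS} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172 (2023), 839--913.
\bibitem{DGRST} H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919, 2023.
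\bibitem{Dur} R. Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984).
\bibitem{Gou} J.-B. Gou\'er\'e. On the proof of the Kozma--Nitzan conjecture. arXiv:2610.30063, 2026.
\bibitem{Jor} J. Jorritsma. Exploration-based proof of the Kozma--Nitzan inequality. arXiv:2612.12949, 2026.
\bibitem{KN} G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397, 2024.
\bibitem{Led} J. Leder. $\theta(p_c)=0$ for Bernoulli bond percolation on $\Z^d$ in all dimensions $d\ge2$, in Lean 4/Mathlib. Anthropic, 2026.
\bibitem{LT} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{Lup16} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016).
\bibitem{OAI} OpenAI. Critical bond and site percolation on the cubic lattice. Preprint, 2026.
\bibitem{Pit} L. D. Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10 (1982).
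\bibitem{RS} P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. \emph{Comm. Math. Phys.} 320 (2013).
\bibitem{Sch} F. Schweiger. Finite range decompositions of Gaussian fields with applications to level-set percolation. Preprint, 2022.
\bibitem{Szn10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010).
\bibitem{Szn12a} A.-S. Sznitman. Random interlacements and the Gaussian free field. \emph{Ann. Probab.} 40 (2012), 2400--2438.
\bibitem{Szn12b} A.-S. Sznitman. An isomorphism theorem for random interlacements. \emph{Electron. Commun. Probab.} 17 (2012).
\end{thebibliography}

\end{document}
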